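\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thrm}{Theorem}[section]
\newtheorem{lmm}[thrm]{Lemma}
\newtheorem{prpstn}[thrm]{Proposition}
\theoremstyle{definition}
\newtheorem{xmpl}[thrm]{Example}
\newtheorem{fact}[thrm]{Fact}
\newtheorem*{notation}{Notation}
\theoremstyle{remark}
\newtheorem*{note}{Note}

\newcommand{\cL}{\mathcal{L}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\lc}{\ell_C}
\newcommand{\SL}{\mathrm{SL}}
\numberwithin{equation}{section}

\title{Lyndon words with far fewer Lyndon factors\\ than Christoffel words}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\hrule
\begin{abstract}
Saari conjectured that the Lyndon words of a given length $n\ne6$ with the fewest distinct Lyndon factors are {\em Christoffel words}. Glen, Simpson, and Smyth found a counterexample and asked whether at least one Christoffel word is always optimal. Recently Ma, Simpson, and Zhang showed that this fails for the first time at $n=506$. Here we settle the asymptotic form of the question: Christoffel words are not optimal even up to a factor $1+o(1)$. More precisely, there is a constant $c>0$ such that, for all large $N$, at least $N^c$ lengths $n\le N$ have the property that every Christoffel word of length $n$ has at least $1+c$ times the minimum number of Lyndon factors. We also give an explicit sequence of lengths along which the difference tends to infinity. The proofs rely on {\em directive words}, a morphism that multiplies lengths, a projection argument, and expansion in $\SL_2(\ZZ/Q\ZZ)$.
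\medskip

\noindent{\bf Keywords}: Lyndon word; Christoffel word; Sturmian morphism; directive word; Fibonacci number; expander graph.

\noindent MSC (2020): 68R15; 11A55; 11B39.
\end{abstract}
\hrule

\section{Introduction}

{\em Lyndon words}, the words that are lexicographically smaller than all of their proper suffixes, arose in the 1950s in the study of free Lie algebras and have since become a basic tool in Combinatorics on Words (see \cite{Lot}). Any Lyndon word other than a letter is the product of two shorter ones, so a long Lyndon word has many distinct Lyndon factors. It is natural to ask how few it can have. We write $\ell(n)$ for the minimum over all Lyndon words of length $n$, on any finite ordered alphabet.

Saari \cite{Saa} proved that $\ell(n)\ge\lceil\log_\phi n\rceil+1$, where $\phi$ is the golden ratio, and that this bound is attained by the Lyndon factors of the Fibonacci word. These are examples of {\em Christoffel words}, i.e., Lyndon factors of Sturmian words \cite{BdL,BLRS}. He conjectured that, for $n\ne6$, every Lyndon word of length $n$ with $\ell(n)$ Lyndon factors is a Christoffel word.

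Glen, Simpson, and Smyth \cite{GSS} found an optimal word of length $28$ that is not a Christoffel word. As a Christoffel word does equally well at that length, they asked whether $\ell(n)$ is always equal to the minimum $\lc(n)$ taken over Christoffel words alone \cite[Open Problem~1]{GSS}. Very recently, Ma, Simpson, and Zhang \cite{MSZ} showed that equality first fails at $n=506$, where $\ell(n)=16$ and $\lc(n)\ge17$. Their enumeration of a family of more than $400\,000$ morphic images produced just one word that beats all Christoffel words of its length. This leaves the possibility that Christoffel words are optimal with finitely many exceptions, or up to an additive constant, or at least asymptotically. To our knowledge none of these statements had been decided. We show that all three are false.

In Section~\ref{S:words}, we recall how Christoffel words are generated by morphisms. In Section~\ref{S:directive}, we prove that $\ell(mn)\le\lc(m)+\lc(n)$ (Proposition~\ref{P:product}) and we estimate the length of a Christoffel word from its directive word.

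Section~\ref{S:main} contains our main result (Theorem~\ref{T:main}): for some $c>0$ and all large $N$, the inequality $\lc(n)\ge(1+c)\ell(n)$ holds for at least $N^c$ lengths $n\le N$. The difficulty is to bound $\lc(n)$ from below, since all Christoffel words of length $n$ must be excluded at once. We do so by a counting argument among the multiples of a large Fibonacci number.

This argument does not exhibit any particular length. In Section~\ref{S:explicit}, we use an algebraic method to give explicit lengths for which $\lc(n)-\ell(n)$ tends to infinity, although $\ell(n)$ stays within a constant of Saari's bound (Theorem~\ref{T:explicit}).

\section{Lyndon words and Christoffel words}\label{S:words}

\subsection{Notation and terminology}

We refer to \cite{Lot} for the basic notions on words. The length of a word $w$ is written $|w|$, and $|w|_a$ counts the occurrences of the letter $a$ in $w$. Words are compared lexicographically, a proper prefix of a word being smaller than that word. A non-empty word is a {\em Lyndon word} if it is smaller than each of its proper non-empty suffixes. We let $\cL(w)$ be the number of distinct Lyndon factors of $w$, including the letters of $w$ and possibly $w$ itself.

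All the words that we construct are over $\{a,b\}$ with $a<b$. Over this alphabet, a Lyndon word of length at least $2$ begins with $a$ and ends with $b$.

We put $\phi=(1+\sqrt5)/2$. The Fibonacci numbers are indexed so that $F_1=F_2=1$; thus $\phi^{m-2}\le F_m\le2^m$ for $m\geq1$. Logarithms are natural unless a base is shown.

\subsection{Christoffel words and morphisms}

We use the three morphisms
\[
L:\begin{cases}a\mapsto a\\ b\mapsto ab\end{cases}\qquad
R:\begin{cases}a\mapsto ab\\ b\mapsto b\end{cases}\qquad
M:\begin{cases}a\mapsto aabb\\ b\mapsto ab.\end{cases}
\]
For a possibly empty word $d=d_1\cdots d_k$ over $\{L,R\}$, let $\mu_d=d_1\circ\cdots\circ d_k$. In this paper, {\em Christoffel word} means lower Christoffel word of length at least~$2$. The following classical description may serve as a definition.

\begin{fact}[see \cite{BdL,BLRS}]\label{F:christoffel}
The Christoffel words are the words $\mu_d(ab)$ with $d\in\{L,R\}^*$. For any coprime positive integers $i$, $j$, exactly one of them contains $i$ letters $a$ and $j$ letters $b$.
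\end{fact}

We call $d$ the {\em directive word} of $\mu_d(ab)$. Each application of $L$ or $R$ increases the larger of the two letter counts, so $|d|<\max(i,j)$ in the above fact. For $n\ge2$, we let $\lc(n)$ be the minimum of $\cL(w)$ over the Christoffel words $w$ of length $n$.

\section{Useful results on directive words}\label{S:directive}

\subsection{Lyndon factors of morphic images}

The three morphisms above preserve Lyndon words; such morphisms were characterized by Richomme \cite{Ric}. We also need their exact effect on Lyndon factors. A count of the same kind, for a different morphism, is given in \cite{MSZ}.

\begin{lmm}\label{L:morphisms}
Let $w$ be a Lyndon word over $\{a,b\}$ with $|w|\ge2$. Then $L(w)$, $R(w)$, and $M(w)$ are Lyndon words, and
\[
\cL(L(w))=\cL(R(w))=\cL(w)+1,\qquad \cL(M(w))=\cL(w)+4.
\]
\end{lmm}

\begin{proof}
Let $f\in\{L,R,M\}$, and call the images of letters {\em blocks}. Looking at the first difference between two words shows that $f$ is strictly increasing for the lexicographic order. So if $f(u)$ is a Lyndon word, then so is $u$. Conversely, the blocks are Lyndon words. If $u$ is a Lyndon word with $|u|\ge2$, then $f(u)$ is smaller than its proper suffixes that begin at the start of a block. Any other suffix begins with $b$, or with $abb$ when $f=M$, whereas $f(u)$ begins with $a$, and with $aa$ when $f=M$. Hence $f(u)$ is a Lyndon word.

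It remains to find the Lyndon factors $z$ of $f(w)$ that are not images of factors of $w$. If $f$ is $L$ or $R$, then every $a$ begins a block and every $b$ ends one. The only such factor is therefore the letter $b$ for $L$, and the letter $a$ for $R$.

Now let $f=M$ and $|z|\ge2$. Suppose first that $z$ begins at the second letter of a block $aabb$. If $z$ reached the next block, it would begin with $abb$ and have a suffix equal to $a$ or $ab$, or beginning with $aa$ or $aba$. This is impossible, so $z$ is $abb$ or $ab=M(b)$. Suppose next that $z$ begins at the start of a block and ends at the third letter of a block $aabb$. Then $z$ ends with $aab$, and since $aaa$ is not a factor of $M(w)$, we must have $z=aab$. Thus the additional Lyndon factors are exactly $a$, $b$, $aab$, and $abb$.
\end{proof}

In particular, we recover the formula of \cite{GSS}:
\begin{equation}\label{eq:count}
\cL(\mu_d(ab))=|d|+3.
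\end{equation}
The interest of $M$ is that its images contain as many letters $a$ as letters $b$.

\begin{prpstn}\label{P:product}
For all $m\ge2$ and $n\ge3$, there is a binary Lyndon word of length $mn$ with exactly $\lc(m)+\lc(n)$ Lyndon factors. In particular,
\[
\ell(mn)\le\lc(m)+\lc(n).
\]
\end{prpstn}

\begin{proof}
Choose $d$ with $|\mu_d(ab)|=m$ and $|d|=\lc(m)-3$. Exchanging $L$ and $R$ throughout a directive word exchanges the two letter counts, and so preserves the length of the Christoffel word. Hence $\lc(n)$ is attained by a word $R(w)$, where $w$ is a Christoffel word with $\cL(w)=\lc(n)-1$ and $2|w|_a+|w|_b=n$. The word $M(w)$ contains each letter $n$ times, so $\mu_d(M(w))$ has length $mn$. By Lemma~\ref{L:morphisms}, it is a Lyndon word with $(\lc(n)-1)+4+(\lc(m)-3)$ Lyndon factors.
\end{proof}

\begin{xmpl}
For $m=2$ and $n=3$, we obtain $M(ab)=aabbab$, with $3+4=7$ Lyndon factors. This is one of the words that led Saari to exclude the length $6$.
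\end{xmpl}

\subsection{Directive words and compositions}

A {\em composition} is a non-empty sequence $g=(g_1,\ldots,g_t)$ of positive integers, called its {\em parts}. We write $|g|=g_1+\cdots+g_t$ and set
\[
\Phi=\begin{pmatrix}1&1\\1&0\end{pmatrix},\quad
S=\begin{pmatrix}0&1\\1&0\end{pmatrix},\quad
v(g)=\begin{pmatrix}x(g)\\y(g)\end{pmatrix}
=\Phi^{g_t}S\cdots\Phi^{g_1}S\begin{pmatrix}1\\1\end{pmatrix}.
\]
The integers $x(g)>y(g)\ge1$ are coprime, and $x(g)\le2^{|g|}$.

\begin{lmm}\label{L:compositions}
The map $g\mapsto v(g)$ is injective. The coordinates of $v(g)$ are, in some order, $|\mu_d(a)|$ and $|\mu_d(b)|$ for a directive word $d$ of length $|g|$. Moreover,
\begin{equation}\label{eq:lc}
\lc(n)=2+\min\{|g| : x(g)=n\}.
\end{equation}
\end{lmm}

\begin{proof}
Appending a letter to $d$ replaces either one of the lengths $|\mu_d(a)|$, $|\mu_d(b)|$ by their sum. When the lengths are listed in decreasing order, these two {\em steps} are $\Phi:(x,y)\mapsto(x+y,x)$ and $\Phi S:(x,y)\mapsto(x+y,y)$. They agree on the initial vector $(1,1)$, so we may always take the first step to be $\Phi S$. The sequences of $k\geq1$ steps then correspond to the compositions with $|g|=k$.

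If $(x,y)$ is obtained in at least two steps, the last step was $\Phi$ when $y>x-y$, and $\Phi S$ otherwise. This gives injectivity. Finally, $|\mu_d(ab)|$ is the first coordinate after one further step, so \eqref{eq:lc} follows from \eqref{eq:count}.
\end{proof}

\begin{xmpl}\label{E:fib}
For $m\ge3$, the composition with the single part $m-2$ gives the vector $(F_m,F_{m-1})$. Hence $\lc(F_m)\le m$.
\end{xmpl}

The steps $\Phi$ and $\Phi S$ act on the {\em ratio} $r=y/x$ by
\[
h(r)=\frac1{1+r}\qquad\text{and}\qquad\bar h(r)=\frac r{1+r},
\]
respectively. The next lemma shows that each large part of $g$ reduces the length by a factor close to
\[
\theta=2/\sqrt5=0.894\ldots
\]

\begin{notation}
Given an integer $G\ge10$, we put $\eta=\phi^{-G}$ and
\[
p(k)=\begin{cases}\theta^{1/2}&\text{if }1\le k\le G,\\ \theta e^{\eta}&\text{if }k>G.\end{cases}
\]
Observe that $p(k)\le\theta^{1/2}$ for all $k$.
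\end{notation}

\begin{lmm}\label{L:growth}
Let $g=(g_1,\ldots,g_t)$ be a composition.
\begin{enumerate}
\item[i)] We have $x(g)\le\phi^{|g|+2}\,p(g_1)\cdots p(g_t)\le\phi^{|g|+2}\theta^{t/2}$.
\item[ii)] If all parts of $g$ exceed $G$, then $x(g)\ge\phi^{|g|}(\theta e^{-\eta})^t$.
\end{enumerate}
\end{lmm}

\begin{proof}
Applying $\Phi$ multiplies the quantity $\phi x+y$ by $\phi$. Applying $S$ multiplies it by $\psi(y/x)$, where $\psi(r)=(1+\phi r)/(\phi+r)$. On $[0,1]$, the function $\psi$ increases from $1/\phi$ to $1$, the derivative of $\log\psi$ is at most $1$, and $\psi(1/\phi)=\theta$.

Let $r_0=1$, and let $r_i=h^{g_i-1}(\bar h(r_{i-1}))$ be the ratio of $v(g_1,\ldots,g_i)$. Then $\phi x(g)+y(g)=\phi^{|g|+2}\psi(r_1)\cdots\psi(r_{t-1})$. The left-hand side lies between $\phi x(g)$ and $\phi^2x(g)$, so
\[
\phi^{|g|}\prod_{i=1}^t\psi(r_i)\le x(g)\le\phi^{|g|+2}\prod_{i=1}^t\psi(r_i).
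\]
For $r\in[0,1]$ we have $|r-1/\phi|\le1/\phi$ and $|h(r)-1/\phi|\le|r-1/\phi|/\phi$. Hence $|r_i-1/\phi|\le\phi^{-g_i}$, and so $\theta e^{-\eta}\le\psi(r_i)\le\theta e^\eta$ whenever $g_i>G$. This proves $ii)$.

For $i)$, it remains to consider the parts $g_i\le G$. If $g_i=1$, then $r_i\le1/2$ and $\psi(r_i)\le\theta$. If $g_i\ge3$, or if $g_i=2$ and $r_{i-1}\ge1/2$, then $r_i\le3/4$ and $\psi(r_i)<0.94<\theta^{1/2}$. In the remaining case, $g_i=2$ and $r_{i-1}<1/2$. This forces $i\ge2$ and $g_{i-1}=1$, and we use $\psi(r_{i-1})\psi(r_i)\le\theta=p(1)p(2)$. These exceptional pairs of indices are disjoint, so $i)$ follows.
\end{proof}

When all parts are large, the ratios form a set that is thin at every scale.

\begin{lmm}\label{L:cover}
Let $K$, $D$ be positive integers, and let $A$ be the set of ratios $y(g)/x(g)$, where $|g|=K$ and all parts of $g$ exceed $G$. For any interval $I$ of length $\rho\in(0,1]$, the set $A\cap I$ can be covered by $6(G+1)^{3D}$ intervals of length $2^{-DG}\rho$.
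\end{lmm}

\begin{proof}
Each $r\in A$ equals $f_1\circ\cdots\circ f_K(1)$ for a word $f_1\cdots f_K$ over $\{h,\bar h\}$, its {\em code}, in which any $G$ consecutive letters include at most one $\bar h$. For a word $u$ over $\{h,\bar h\}$, viewed as a composite map, let $I_u=u([0,1])$. Then $I_u$ is the union of $I_{uh}$ and $I_{u\bar h}$, whose interiors are disjoint.

The length of $I_u$ is $1/(e_0e_1)$, where $e_0$, $e_1$ are the denominators of $u(0)$, $u(1)$. The pair $(e_0,e_1)$ is $(1,1)$ for the empty word. It becomes $(e_1,e_0+e_1)$ when $h$ is appended, and $(e_0,e_0+e_1)$ when $\bar h$ is appended. Since a code avoids $\bar h\bar h$, its prefixes satisfy $e_0\le e_1\le3e_0$. So each letter of a code multiplies the length of the interval by a number in $[1/4,3/4]$.

For $r\in A\cap I$, let $u$ be the shortest prefix of its code with $|I_u|\le\rho$, or the whole code if there is none. The distinct intervals $I_u$ so obtained meet $I$, have disjoint interiors, and have length at least $\rho/4$. There are thus at most $6$ of them. Now extend $u$ by the next $3DG$ letters of the code, stopping earlier if the code ends. For each $u$ there are at most $(G+1)^{3D}$ extensions. Each one either determines $r$ or confines it to an interval of length at most $(3/4)^{3DG}\rho\le2^{-DG}\rho$.
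\end{proof}

\section{Christoffel words are not asymptotically optimal}\label{S:main}

In this section we prove:

\begin{thrm}\label{T:main}
There is a constant $c>0$ such that, for all sufficiently large $N$, at least $N^c$ integers $n\le N$ satisfy
\[
\lc(n)\ge(1+c)\,\ell(n).
\]
The same holds if $\ell(n)$ is defined using binary Lyndon words only.
\end{thrm}

Let us outline the argument. For a large constant $D$, there are about $(eD)^t$ compositions of $tD$ into $t$ parts. We first show that they lead to nearly as many {\em different} lengths. By Proposition~\ref{P:product}, each of these lengths can be multiplied by $F_m$, with $m$ of order $t$, at the cost of $m$ additional Lyndon factors. The Christoffel words that could compete with the resulting words also number about $(eD)^t$. However, only an exponentially small proportion of them have a length divisible by $F_m$, and the rate of decay does not depend on $D$.

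\begin{notation}
Throughout this section, $G$ is a sufficiently large integer,
\[
D=G^3,\qquad\delta=G^{-1/2},
\]
and the integer $t$ is sufficiently large in terms of $G$. The constants implied by $O(\cdot)$ are absolute.
\end{notation}

\subsection{A projection lemma}

The following lemma combines Kaufman's averaging over directions \cite{Kau} with a scale-by-scale count, in the spirit of the local entropy averages of Hochman and Shmerkin \cite{HS}.

Fix an integer $B\ge2$. A {\em square of level $j$} is a product of two intervals of the form $[kB^{-j},(k+1)B^{-j})$ with $k\in\ZZ$. We write $\pi_\tau(x,y)=x+\tau y$.

\begin{lmm}\label{L:projection}
Let $J,\Lambda\ge1$ be integers and let $q>B^2$ be a prime. Let $P$ be a non-empty set of points $(x,y)$ with $1/2\le x<1$ and $0\le y\le x$, no two of which lie in the same square of level $J$. Suppose that, in any interval of length $\rho\le1$, the ratios $y/x$ of points of $P$ can be covered by $\Lambda$ intervals of length $\rho/B$. Then for some $\tau\in\{1/q,\ldots,(q-1)/q\}$,
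\[
|\pi_\tau(P)|\ge\frac{|P|}{2\cdot72^J\Lambda^{H}},
\qquad\text{where }H=\frac{3\log|P|}{\log B}+\frac{8J}B.
\]
\end{lmm}

\begin{proof}
For $z\in P$, let $C_j(z)$ be the square of level $j$ containing $z$, and let $N_j(z)=|P\cap C_j(z)|$. For $1\le j\le J$, we say that $C_{j+2}(z)$ is {\em rich} if $N_{j+2}(z)\ge N_{j-1}(z)/B$. A square of level $j-1$ contains at most $B$ rich squares of level $j+2$.

Given $\tau$, we call $j\in\{1,\ldots,J\}$ {\em bad} for $z=(x,y)$ if one of the following holds:
\begin{enumerate}
\item[(1)] $C_{j+2}(z)$ is not rich;
\item[(2)] there is a point $z'=(x',y')\in P\cap C_{j-1}(z)$ such that $C_{j+2}(z')$ is rich, $\pi_\tau(z')=\pi_\tau(z)$, and $|y'-y|>B^{-j}$.
\end{enumerate}
The numbers $N_{j-1}(z)/N_{j+2}(z)$, for $1\le j\le J$, are at least $1$ and their product is at most $|P|^3$. So (1) holds for at most $3\log|P|/\log B$ values of $j$.

Now fix $z$, $j$, and a rich square of level $j+2$ inside $C_{j-1}(z)$. If points $z'$, $z''$ of this square witness (2) for $\tau'$, $\tau''$ respectively, then
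\[
(\tau'-\tau'')(y'-y)=(x''-x')+\tau''(y''-y'),
\]
whence $|\tau'-\tau''|\le2B^{-2}$. The square therefore witnesses (2) for at most $2qB^{-2}+1\le4(q-1)B^{-2}$ values of $\tau$. Summing over the rich squares, we see that (2) holds for a proportion at most $4/B$ of the values of $\tau$. By averaging, we can fix $\tau$ and a set $P'\subseteq P$ with $|P'|\ge|P|/2$ such that each $z\in P'$ satisfies (2) for at most $8J/B$ values of $j$. Each point of $P'$ then has at most $H$ bad levels.

Let $F$ be the set of points of $P'$ having a given projection $\sigma$ and a given set of bad levels. Consider those points of $F$ that lie in one square of level $j-1$.

If $j$ is not bad, any two of them satisfy $|y-y'|\le B^{-j}$, and hence also $|x-x'|\le B^{-j}$. So they meet at most $4$ squares of level $j$.

If $j$ is bad, we use the fact that their ratios lie in an interval of length $4B^{1-j}$, and hence in $4\Lambda$ intervals of length $B^{-j}$. The point with projection $\sigma$ and ratio $r$ is $\sigma(1+\tau r)^{-1}(1,r)$. Since $\sigma<2$, both of its coordinates are $2$-Lipschitz functions of $r\geq 0$. Each of the $4\Lambda$ intervals thus accounts for at most $9$ squares of level $j$.

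Multiplying these bounds over $j$ gives $|F|\le36^J\Lambda^H$. There are at most $2^J$ sets of bad levels, so each value of $\pi_\tau$ is taken at most $72^J\Lambda^H$ times on $P'$.
\end{proof}

\subsection{Many different lengths}

\begin{prpstn}\label{P:many}
There exist an integer $q$, depending only on $G$, and a set $\cN$ of at least $(eD)^te^{-O(\delta t)}$ integers such that every $n\in\cN$ satisfies
\[
\phi^{tD}(\theta e^{-\eta})^t\le n\le q\,2^{tD+1}
\qquad\text{and}\qquad\lc(n)\le tD+q+2.
\]
\end{prpstn}

\begin{proof}
Consider the compositions of $tD$ into $t$ parts, all exceeding $G$. There are at most $\binom{tD}{t}\le(eD)^t$ of them. Since $t!\le et(t/e)^t$, their exact number satisfies
\[
\binom{t(D-G)-1}{t-1}\ge\frac{(t(D-G-1))^t}{D\cdot t!}\ge(eD)^te^{-O(\delta t)}.
\]
By Lemma~\ref{L:compositions}, their vectors $v(g)$ are distinct. For some power of two $X\le2^{tD+1}$, a proportion at least $1/(tD+1)$ of them satisfy $X/2\le x(g)<X$. Let $P$ be the set of the corresponding points $v(g)/X$.

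Put
\[
B=2^{DG},\qquad\Lambda=6(G+1)^{3D},\qquad J=\left\lceil\frac{tD+1}{DG}\right\rceil,
\]
and let $q$ be the least prime exceeding $B^2$. As $B^J\ge X$, the points of $P$ lie in distinct squares of level $J$. By Lemma~\ref{L:cover}, we may apply Lemma~\ref{L:projection}. Here $J=O(t/G)$, $\log|P|=O(t\log G)$, $\log\Lambda/\log B=O((\log G)/G)$, and $\log\Lambda\le B$. Hence
\[
\log(2\cdot72^J\Lambda^H)=O\bigl(t(\log G)^2/G\bigr)=O(\delta t).
\]
So for some integer $s$ with $1\le s<q$, the set
\[
\cN=\{q\,x(g)+s\,y(g) : v(g)/X\in P\}
\]
has the required size. The bounds on its elements follow from Lemma~\ref{L:growth} and from $x(g)\le2^{tD}$.

Finally, let $n=q\,x(g)+s\,y(g)$ belong to $\cN$, and let $d$ be the directive word given by Lemma~\ref{L:compositions}. By Fact~\ref{F:christoffel}, we have $n=|\mu_d(w)|$ for a Christoffel word $w$ whose letter counts are $q$ and $s$ in a suitable order. The directive word of $\mu_d(w)$ has length at most $tD+q-1$, and we conclude by \eqref{eq:count}.
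\end{proof}

\subsection{Lengths divisible by a Fibonacci number}

Expansion modulo $Q$ is a known tool for studying denominators of continued fractions; see Bourgain and Kontorovich \cite{BK}. We apply it to the matrices
\[
U=\Phi^2=\begin{pmatrix}2&1\\1&1\end{pmatrix},\qquad
V=S\Phi^2S=\begin{pmatrix}1&1\\1&2\end{pmatrix}.
\]
They are hyperbolic and have no common eigenvector, so they generate a Zariski dense subgroup of $\SL_2$. Bourgain and Varj\'u proved that the Cayley graphs of the reductions of such a group modulo all integers form a family of expanders, and that the reduction is onto for moduli coprime to a fixed integer. In spectral form, this reads as follows.

\begin{thrm}[{\cite[Theorem~1]{BV}}]\label{T:BV}
There exist $\varepsilon_0\in(0,1)$ and an integer $q_0\geq1$ with the following property. If $Q$ is coprime to $q_0$ and $f$ is a real function on $\SL_2(\ZZ/Q\ZZ)$ with sum zero, then
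\[
\max(\|Uf-f\|,\|Vf-f\|)\ge\varepsilon_0\|f\|,
\]
where matrices act by left translation and $\|\cdot\|$ is the Euclidean norm.
\end{thrm}

We put $\kappa=\varepsilon_0^2/128$, an absolute constant.

\begin{lmm}\label{L:mixing}
Let $\nu$ be a probability distribution on the positive integers such that $\sum_k\min(\nu(k),\nu(k+2))\ge1/2$. Let $g$ be a composition with $s$ parts, chosen independently according to $\nu$. If $Q$ is coprime to $q_0$, then the probability that $Q$ divides $x(g)$ is at most $Q^{-1}+(1-\kappa)^{\lfloor s/2\rfloor}$.
\end{lmm}

\begin{proof}
Let $\Omega$ be the projective line over $\ZZ/Q\ZZ$, i.e., the set of pairs generating the unit ideal, taken up to multiplication by units. It has at least $Q$ points, and $Q$ divides $x(g)$ exactly when $v(g)$ represents the point $(0:1)$. Integer matrices of determinant $\pm1$ permute $\Omega$, and so act isometrically on functions on $\Omega$. All operator norms below are taken on the functions of sum zero. As $\SL_2(\ZZ/Q\ZZ)$ is transitive on $\Omega$, these functions lift to the group and satisfy the inequality of Theorem~\ref{T:BV}.

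Let $A$ be the operator $\sum_k\nu(k)\Phi^k$. The probability in question is the scalar product of $(AS)^s\mathbf 1_{(1:1)}$ with $\mathbf 1_{(0:1)}$. Separating off the constant functions, we see that it is at most
\[
|\Omega|^{-1}+\|(AS)^s\|\le Q^{-1}+\|ASA\|^{\lfloor s/2\rfloor}.
\]

To bound $\|ASA\|$, consider the operators $E_U=(\mathrm{Id}+U)/2$ and $E_V=(\mathrm{Id}+V)/2$. Let $f$ have sum zero and norm $1$, and write $\|E_VE_Uf\|^2=1-\xi^2$ with $\xi\ge0$. Two applications of the parallelogram law give
\[
\|f-Uf\|^2+\|E_Uf-VE_Uf\|^2=4\xi^2.
\]
Thus $\|f-Uf\|\le2\xi$, so that $\|f-E_Uf\|\le\xi$ and $\|f-Vf\|\le4\xi$. By Theorem~\ref{T:BV}, we have $\xi\ge\varepsilon_0/4$. Since $E_USE_U=SE_VE_U$, it follows that $\|E_USE_U\|\le1-\varepsilon_0^2/32$.

Now let $\nu'(k)=\min(\nu(k),\nu(k+2))$ for $k\ge1$, let $\nu'(k)=0$ otherwise, and put $\lambda=\sum_k\nu'(k)\ge1/2$. As $(\nu'(k)+\nu'(k-2))/2\le\nu(k)$, we can write
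\[
A=\lambda A_1E_U+(1-\lambda)A_2,
\]
where $A_1$, $A_2$ are convex combinations of powers of $\Phi$. These have norm at most $1$ and commute with $E_U$. Therefore
\[
\|ASA\|\le\lambda^2\|E_USE_U\|+1-\lambda^2\le1-\kappa.\qedhere
\]
\end{proof}

\begin{prpstn}\label{P:few}
Let $m$ be a prime with $t\le m\le2t$. The number of compositions $g$ such that
\begin{equation}\label{eq:competitors}
|g|\le tD+m+\frac tG,\qquad x(g)\ge\phi^{tD+m-2}(\theta e^{-\eta})^t,\qquad F_m\mid x(g)
\end{equation}
is at most $(eD)^te^{-\kappa t/4+O(\delta t)}$.
\end{prpstn}

\begin{proof}
Let $g=(g_1,\ldots,g_s)$ satisfy \eqref{eq:competitors}. By Lemma~\ref{L:growth},
\begin{equation}\label{eq:product}
\theta^{s/2}\ge p(g_1)\cdots p(g_s)\ge\phi^{-4-t/G}(\theta e^{-\eta})^t=\theta^te^{-O(t/G)}.
\end{equation}
In particular, $s\le3t$.

A composition is determined by its set of partial sums, which here is a subset of $\{1,\ldots,2tD\}$. So the compositions with $s\le t/2$ number at most
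\[
\sum_{s\le t/2}\binom{2tD}s\le(4eD)^{t/2}\le(eD)^te^{-t}.
\]

To count the others, we attach weights to the parts. Define $\beta$ by $\theta^\beta=1/D$, so that $\beta=O(\log G)$, and put
\[
W(k)=p(k)^\beta e^{-k/D},\qquad Z=\sum_{k\ge1}W(k).
\]
We have $W(k)\le G^{-3/2}$ for $k\le G$, and $W(k)=e^{\beta\eta}D^{-1}e^{-k/D}$ for $k>G$. Hence $Z\le\delta+e^{\beta\eta}\le e^{O(\delta)}$, and
\[
\sum_k\min(W(k),W(k+2))\ge\sum_{k\ge G+3}W(k)\ge e^{-(G+3)/D}\ge Z/2.
\]
Fibonacci numbers with distinct prime indices are pairwise coprime, so $F_m$ is coprime to $q_0$ when $t$ is large. We may thus apply Lemma~\ref{L:mixing} with $\nu=W/Z$ and $Q=F_m$. For $t/2<s\le3t$, summing over the compositions with $s$ parts, we obtain
\[
\sum_{F_m\mid x(g)}W(g_1)\cdots W(g_s)\le Z^s\bigl(\phi^{2-t}+(1-\kappa)^{t/4-1}\bigr)\le e^{-\kappa t/4+O(\delta t)}.
\]
On the other hand, if $g$ satisfies \eqref{eq:competitors}, then $|g|/D\le t+3t/D$, and \eqref{eq:product} gives
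\[
W(g_1)\cdots W(g_s)\ge D^{-t}e^{-O(\beta t/G)}e^{-t-3t/D}\ge(eD)^{-t}e^{-O(\delta t)}.
\]
Dividing the first bound by the second and summing over the at most $3t$ values of $s$ proves the proposition.
\end{proof}

\subsection{Proof of Theorem~\ref{T:main}}

Fix $G$ so large that the error terms $O(\delta t)$ in Propositions~\ref{P:many} and~\ref{P:few} are each at most $\kappa t/16$. This is possible because $\kappa$ does not depend on $G$. Given a large $N$, put $t=\lfloor(\log_2N)/(D+3)\rfloor$ and choose a prime $m$ with $t\le m\le2t$.

Consider the integers $n=F_mn'$ with $n'\in\cN$. For large $t$, they satisfy
\[
\phi^{tD+m-2}(\theta e^{-\eta})^t\le n\le q\,2^{tD+m+1}\le2^{t(D+3)}\le N.
\]
By Proposition~\ref{P:product} and Example~\ref{E:fib}, each of them is the length of a binary Lyndon word $w_n$ with
\[
\cL(w_n)\le tD+m+q+2\le t(D+3).
\]

There are at least $(eD)^te^{-\kappa t/16}$ such integers $n$. By Proposition~\ref{P:few}, at most $(eD)^te^{-3\kappa t/16}$ of them are of the form $x(g)$ with $|g|\le tD+m+t/G$. So, by \eqref{eq:lc}, at least half of them, and in particular at least $e^t$ of them, satisfy
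\[
\lc(n)>tD+m+t/G.
\]
Once $t\ge2G(q+2)$, these integers satisfy
\[
\lc(n)-\cL(w_n)\ge\frac t{2G}\ge c\,\cL(w_n),\qquad\text{where }c=\frac1{2G(D+3)}.
\]
Since $\cL(w_n)\ge\ell(n)$, and $e^t\ge N^c$ for large $N$, the theorem is proved.\qed

\section{An explicit family of lengths}\label{S:explicit}

Let $(H_i)_{i\ge0}=1,4,5,9,14,23,\ldots$ be the sequence defined by $H_0=1$, $H_1=4$, and $H_{i+1}=H_i+H_{i-1}$.

\begin{thrm}\label{T:explicit}
Let $n_i=H_iH_{i^2}$ for $i\ge1$. Then $\ell(n_i)\le\log_\phi n_i+6$ for all $i$, whereas $\lc(n_i)-\ell(n_i)$ tends to infinity.
\end{thrm}

We work in the field $\mathbb K=\QQ(\sqrt5)$. With $\omega=-\phi^{-2}$, $\gamma=3+\phi$, and $\gamma'=4-\phi$, we have
\[
H_i=\phi^i(\gamma-\gamma'\omega^i)/\sqrt5.
\]
The numbers $\gamma$, $\gamma'$ are conjugate, with $\gamma\gamma'=11$ and $\gamma-\gamma'=\sqrt5$. So they are non-associated primes of the principal ideal domain $\ZZ[\phi]$. By Eisenstein's criterion, $\gamma-\gamma'\omega^iX^k$ is irreducible over $\mathbb K$ for all $i$ and all $k\ge1$.

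The matrix $\Phi$ has the orthogonal, Galois conjugate eigenvectors $e_+=(\phi,1)$ and $e_-=(-1/\phi,1)$. Let $\Delta(Z)$ be the matrix that fixes $e_+$ and multiplies $e_-$ by $Z$, so that $\Phi^k=\phi^k\Delta(\omega^k)$. Then $x(g)=\phi^{|g|}T_t(\omega^{g_1},\ldots,\omega^{g_t})$, where
\[
T_t(Z_1,\ldots,Z_t)=\begin{pmatrix}1&0\end{pmatrix}\Delta(Z_t)S\cdots\Delta(Z_1)S\begin{pmatrix}1\\1\end{pmatrix}.
\]
The proof of Theorem~\ref{T:explicit} rests on the following lemma.

\begin{lmm}\label{L:identity}
Let $f_1$, $f_2$ be irreducible polynomials over $\mathbb K$ with non-zero constant terms. There is no identity
\[
T_t(Z_1,\ldots,Z_t)=f_1(X)f_2(Y)
\]
in which $Z_l=\omega^{g_l}X^{\xi_l}Y^{\zeta_l}$ for integers $g_l\ge1$ and $\xi_l$, $\zeta_l$.
\end{lmm}

\begin{proof}
Suppose there is one. Multiplying out the constant matrices, we can write the left-hand side as a non-zero constant times
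\begin{equation}\label{eq:reduced}
\alpha^{\mathsf T}\Delta(Z'_1)\,C_1\,\Delta(Z'_2)\cdots C_{r-1}\,\Delta(Z'_r)\,\alpha'.
\end{equation}
Here the $Z'_l$ are the non-constant monomials among the $Z_l$, the vectors $\alpha$, $\alpha'$ are rational and non-zero, and each $C_l$ is $S$ or a product $S\Phi^{k}S\cdots\Phi^{k'}S$ with positive exponents.

We claim that, in the basis $(e_+,e_-)$, no entry of $\alpha$, $\alpha'$, or $C_l$ is zero. This is clear for the rational vectors. The vector $C_le_+$ is positive, so it is not orthogonal to $e_+$. Its second coordinate exceeds its first, so it is not parallel to $e_+$ either. Thus the first column of $C_l$ has no zero entry, and the same holds for the second by Galois conjugation.

Consequently, each of the $2^r$ products of distinct $Z'_l$ has a non-zero coefficient in the formal expansion of \eqref{eq:reduced}. Consider the Minkowski sum of the segments joining $0$ to the exponent vectors of the $Z'_l$. Each of its vertices comes from exactly one product, so this sum is the Newton polygon of \eqref{eq:reduced}. It must equal $[0,\deg f_1]\times[0,\deg f_2]$. Hence each $Z'_l$ is a constant times a positive power of $X$ or of $Y$, and both kinds occur.

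Set $Y=0$. As $\Delta(0)$ has rank one, \eqref{eq:reduced} becomes a product with one non-constant factor for each maximal run of consecutive powers of $X$ in $Z'_1,\ldots,Z'_r$. Since $f_1$ is irreducible, there is only one such run. The same holds for $Y$.

Exchanging $X$ and $Y$ if necessary, we can therefore write \eqref{eq:reduced} as $u(X)^{\mathsf T}C_l\,u'(Y)$ for some $l$, where
\[
u(X)^{\mathsf T}=\alpha^{\mathsf T}\Delta(Z'_1)C_1\cdots\Delta(Z'_l),\qquad
u'(Y)=\Delta(Z'_{l+1})\cdots C_{r-1}\Delta(Z'_r)\alpha'.
\]
In the basis $(e_+,e_-)$, the first coordinate of $u(X)$ has a non-zero constant term, while the second is a non-zero multiple of $X$. So these coordinates are linearly independent over $\mathbb K$, and likewise for $u'(Y)$. Since $C_l$ is invertible, the matrix of coefficients of the monomials $X^iY^j$ in \eqref{eq:reduced} has rank $2$. For $f_1(X)f_2(Y)$ it has rank $1$, a contradiction.
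\end{proof}

\begin{proof}[Proof of Theorem~$\ref{T:explicit}$]
Write $j=i^2$. The composition $(1,1,i)$ gives the vector $(H_i,H_{i-1})$, so $\lc(H_i)\le i+4$. Also $H_i\ge\phi^{i+1}$ for $i\ge1$. By Proposition~\ref{P:product},
\[
\ell(n_i)\le i+j+8\le\log_\phi n_i+6.
\]

Suppose that $\lc(n_i)-\ell(n_i)$ is bounded along an infinite set of indices. For these indices, there are compositions $g$ with $x(g)=n_i$ and $|g|-i-j$ bounded above. If $g$ has $t$ parts, then Lemma~\ref{L:growth} gives $\phi^{i+j}\le\phi^{|g|}\theta^{t/2}$. So both $t$ and $b=|g|-i-j$ are bounded, and by passing to a subsequence we may assume that they are constant. We then have
\begin{equation}\label{eq:exponential}
5\phi^{b}\,T_t(\omega^{g_1},\ldots,\omega^{g_t})-(\gamma-\gamma'\omega^i)(\gamma-\gamma'\omega^j)=0.
\end{equation}

We split this equation into vanishing subsums, as is usual for exponential equations (cf.~\cite{Lau}); the present case is elementary. Each term in the expansion of \eqref{eq:exponential} is a fixed coefficient times a power of $\omega$, whose exponent is a fixed linear form in $\mathbf p=(g_1,\ldots,g_t,i,j)$. Along a further subsequence, the difference between any two exponents is constant or tends to $+\infty$ or $-\infty$. Put two terms in the same class when this difference is constant. The sum of each class is then a constant times a power of $\omega$. All these constants are zero: otherwise, as $|\omega|<1$, the non-zero class with the smallest exponents would dominate the others.

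Let $E\subseteq\QQ^{t+2}$ be the subspace on which any two linear forms from the same class agree. It contains the differences between the vectors $\mathbf p$ of our subsequence. No three points $(i,i^2)$ are collinear, so the projection of $E$ to the last two coordinates is onto. Hence, for some $k\ge1$, there are integer vectors $\xi,\zeta\in E$ ending in $(k,0)$ and $(0,k)$ respectively.

Fix one vector $\mathbf p$ of the subsequence and, in \eqref{eq:exponential}, replace each $\omega^{\mathbf p_l}$ by $\omega^{\mathbf p_l}X^{\xi_l}Y^{\zeta_l}$. All terms of a class are multiplied by the same monomial, so the total is still zero. That is,
\[
5\phi^b\,T_t(Z_1,\ldots,Z_t)=(\gamma-\gamma'\omega^iX^k)(\gamma-\gamma'\omega^jY^k)
\]
with $Z_l=\omega^{g_l}X^{\xi_l}Y^{\zeta_l}$. This contradicts Lemma~\ref{L:identity}.
\end{proof}

\section{Concluding remarks}

Together with Saari's bound, Theorem~\ref{T:main} shows that
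\[
\max_{2\le n\le N}\bigl(\lc(n)-\ell(n)\bigr)\ge c'\log N
\]
for some $c'>0$ and all large $N$. By \eqref{eq:count}, $\lc(n)-1$ is the least sum of partial quotients of a reduced fraction in $(0,1)$ with denominator $n$ (see also \cite{GSS}). Zaremba's conjecture, of which a proof has been announced by Zhang \cite{Zha} following work of Shkredov \cite{Shk}, therefore gives $\lc(n)=O(\log n)$. Granting that result, which we have not used, the order $\log N$ above is best possible.

Our constant $c$ is very small, and the lengths that we construct are sparse. We do not know the value of $\limsup\lc(n)/\ell(n)$, nor whether $\lc(n)>\ell(n)$ holds for almost all $n$. Since our construction multiplies lengths, it also leaves open whether $\lc(n)-\ell(n)$ is unbounded on the primes.

\end{document}
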